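# A short proof of the AJ conjecture for all (r,2)-cables of the figure eight knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran and Ruppe proved that the $(r,2)$-cable of the figure eight knot satisfies the AJ conjecture for odd $r$ with $|r|\ge 9$. We give a short proof by linear algebra over a Laurent polynomial ring. It works for every odd $r$.

## 1. Introduction

Let $J_K(n)\in\mathbb Z[t^{\pm1}]$ be the colored Jones polynomial of a zero-framed knot $K$. We normalize it so that the unknot has value $(t^{2n}-t^{-2n})/(t^2-t^{-2})$, and extend it to $n\in\mathbb Z$ by $J_K(-n)=-J_K(n)$. Put
$$z=t^2,\qquad \Lambda=\mathbb C[t^{\pm1},M^{\pm1}].$$
A bar denotes the specialization $t=-1$, so $\bar z=1$. Define operators on sequences by
$$(Lh)(n)=h(n+1),\qquad (Mh)(n)=z^nh(n).$$
Then $L(ph)=\sigma(p)Lh$ for $p\in\Lambda$, where $\sigma(p)(t,M)=p(t,zM)$.

Take a nonzero operator $\sum_{k=0}^d a_kL^k$, with $a_k\in\Lambda$, that annihilates $J_K$ and has the least possible degree. Dividing it by the greatest common divisor of its coefficients gives the *recurrence polynomial* $\alpha_K$. The AJ conjecture of Garoufalidis [G] says that $\bar\alpha_K$ equals the A-polynomial of $K$, including the abelian factor $L-1$, up to a factor depending only on $M$.

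Let $E$ be the figure eight knot and $E^{(r,2)}$ its $(r,2)$-cable.

**Theorem.** *For every odd integer $r$, the knot $E^{(r,2)}$ satisfies the AJ conjecture.*

### Previous results

Tran [T1] proved the theorem for $|r|\ge9$. Independently, Ruppe [R] treated the $(r,s)$-cables of $E$ with $|r|>4s$. Druivenga [D] and Tran [T2, T3] extended the result for $s=2$ to other companion knots, Tran by using skein modules and character varieties. For $E^{(r,2)}$, all these results require $|r|\ge 9$.

The proof in [T1] constructs an annihilator of degree four from a known recurrence for $J_E$, and then shows that it is minimal. Minimality is the long part. It uses:

- degree formulas for the cable, which impose the restriction on $r$;
- the Melvin–Morton theorem;
- a symmetry of the recurrence ideal;
- the breadth of the colored Jones polynomial of alternating knots.

### What is new

The proof below needs none of those four ingredients. It assumes no recurrence for $J_E$ and constructs no explicit annihilator. Its only inputs are the three formulas in Section 2, all of which [T1] also uses. It also covers $r=\pm1,\pm3,\pm5,\pm7$, which to my knowledge were open.

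We exhibit four sequences on which $L$ acts by a matrix with *Laurent polynomial* entries. At $t=-1$, the characteristic polynomial of this matrix is the A-polynomial. The new step is Lemma 3: because the matrix has no denominators, a short divisibility argument shows that the four sequences are linearly independent.

Several ideas have precedents. Charles and Marché [CM] derived a first-order system for $J_E$ from Habiro's formula, and polynomial matrices for $L$ occur in the work of Berest and Samuelson [BS]. A cyclic vector at $t=-1$ is used in [T2]. Comparing a polynomial with its shift is the standard way to bound denominators of solutions of difference equations, as in Abramov [Ab].

## 2. The three input formulas

Fix an odd integer $r$, and write
$$\{a\}=z^a-z^{-a},\qquad f(n)=\{1\}J_E(n),\qquad w(n)=\{1\}J_{E^{(r,2)}}(n).$$

**Habiro's formula** [H] is
$$f(n)=\sum_{k\ge0}T_k(n),\qquad T_k(n)=\prod_{j=n-k}^{n+k}\{j\}.\tag{1}$$
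The sum is finite because $\{0\}=0$. Both sides are odd in $n$, so (1) holds for all $n\in\mathbb Z$.

**The cabling formula** for the colored Jones polynomial (see [LT, §2.1]) is
$$w(n)=z^{-r(n^2-1)}\sum_{k=1}^n(-1)^{n-k}z^{rk(k-1)}f(2k-1)\qquad(n\ge0).\tag{2}$$

**The A-polynomial** of $E^{(r,2)}$ is, up to sign and a power of $M$,
$$A(L)=(L-1)\,B(L)\,(L+M^{-2r}),\tag{3}$$
where
$$B(L)=L^2-(\tau^2-2)L+1,\qquad \tau=M^8-M^4-2-M^{-4}+M^{-8}.$$
This is the cabling formula of Ni and Zhang [NZ, §2], valid for every odd $r$. Indeed, the nonabelian A-polynomial of $E$ evaluated at $(M^2,\lambda)$ is $\lambda^2-\tau\lambda+1$ up to a monomial, and its resultant with $\lambda^2-L$ is $B(L)$.

Put $\delta=M^4-M^{-4}$. We need two elementary facts in the ring $\mathbb C[M^{\pm1}]$.

**(F1)** *$B$ has no root in $\mathbb C[M^{\pm1}]$.*

A root $\mu$ would satisfy $\mu(\tau^2-2-\mu)=1$, so both factors would be monomials. But their sum $\tau^2-2=M^{16}-2M^{12}+\dots+M^{-16}$ has more than two terms. (In particular, (3) has no repeated factor.)

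**(F2)** *$D:=B(-M^{-2r})$ is nonzero and does not divide $\delta\tau$.*

We have $M^{2r}D=\tau^2-2+M^{2r}+M^{-2r}$. Since $r$ is odd, the terms $M^{\pm16}$ do not cancel. So the highest and lowest exponents of $D$ differ by at least $32$, while those of $\delta\tau$ differ by $24$.

## 3. A system without denominators

For $n\in\mathbb Z$, define the finite sum
$$g(n)=\sum_{k\ge0}z^{k-n}U_k(n),\qquad U_k(n)=\prod_{j=n-k+1}^{n+k}\{j\},$$
where $U_0(n)=1$.

**Lemma 1.** *For all $n\in\mathbb Z$,*
$$f(n+1)+z^{-2n-1}f(n)=\{2n+1\}\,g(n),\tag{4}$$
$$g(n)+z^{2n-1}g(n-1)=\{2n\}\,f(n)+z^n+z^{-n},\tag{5}$$
$$z^{rn}w(n+1)+z^{-r(n+1)}w(n)=f(2n+1).\tag{6}$$

*Proof.* The terms of index $k$ on the left of (4) add up to
$$\bigl(\{n+k+1\}+z^{-2n-1}\{n-k\}\bigr)U_k(n)=\{2n+1\}\,z^{k-n}U_k(n).$$
On the left of (5), the terms of index $0$ add up to $z^{-n}+z^n$, and those of index $k+1$ add up to
$$\bigl(z^{k+1-n}\{n+k+1\}+z^{n+k+1}\{n-k-1\}\bigr)T_k(n)=\{2n\}\,T_k(n).$$
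Summing over $k\ge0$ proves (4) and (5).

For $n\ge0$, substitute (2) into the left side of (6). All terms cancel except $f(2n+1)$. Both sides of (6) change sign under $n\mapsto-1-n$, so it holds for all $n$. ∎

Let $\mathbf 1$ be the constant sequence, and put
$$u(n)=f(2n+1),\qquad v(n)=g(2n+1).$$

**Lemma 2.** *The column $y=(\mathbf 1,u,v,w)^{\mathsf T}$ satisfies $Ly=Hy$ for a matrix over $\Lambda$ of the form*
$$H=\begin{pmatrix}1&0&0&0\\ *&Z_{11}&Z_{12}&0\\ *&Z_{21}&Z_{22}&0\\ 0&M^{-r}&0&-z^{-r}M^{-2r}\end{pmatrix}.$$
*The upper left $3\times3$ block of $\bar H$ is $Y^2$, where*
$$Y=\begin{pmatrix}1&0&0\\ 0&-M^{-4}&\delta\\ M^2+M^{-2}&-\delta M^{-4}&\delta^2-M^4\end{pmatrix}.$$

*Proof.* The last row of $H$ is (6). By (4) and (5),
$$\begin{aligned}
f(j+1)&=-z^{-2j-1}f(j)+\{2j+1\}\,g(j),\\
g(j+1)&=\{2j+2\}\,f(j+1)-z^{2j+1}g(j)+z^{j+1}+z^{-j-1}.
\end{aligned}$$
So the step $j\mapsto j+1$ multiplies $(1,f(j),g(j))^{\mathsf T}$ by a matrix of Laurent polynomials in $z$ and $z^j$, with first row $(1,0,0)$.

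To advance $(\mathbf 1,u,v)$ from $n$ to $n+1$, take the two steps $j=2n+1$ and $j=2n+2$. In these steps $z^j$ is $zM^2$ and $z^2M^2$ respectively. At $z=1$, both step matrices become $Y$. ∎

The lower right $2\times 2$ block $X$ of $Y$ has determinant $1$ and trace $\tau$. Hence $Z=(Z_{ij})$ satisfies $\bar Z=X^2=\tau X-I$. It follows that
$$\det(\lambda I-\bar Z)=B(\lambda),\qquad \bar Z_{12}=\delta\tau,\qquad \det(\lambda I-\bar H)=A(\lambda).\tag{7}$$

## 4. Linear independence

**Lemma 3.** *The sequences $\mathbf 1,u,v,w$ are linearly independent over $\Lambda$.*

*Proof.* In this proof we identify sequences that agree for all large $n$. A nonzero $p\in\Lambda$ has $p(t,z^n)\ne0$ for large $n$. So the $\mathbb C(t)$-valued sequences form a vector space over $F=\mathbb C(t,M)$. It suffices to rule out a relation
$$p_1u+p_2v+p_3w\in F\cdot\mathbf 1,\qquad 0\ne p=(p_1,p_2,p_3)\in F^3.\tag{8}$$

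Suppose there is one, and choose it so that the largest index $d$ with $p_d\neq0$ is as small as possible. Scale it so that the $p_i$ lie in $\Lambda$ and have no common factor. Then $t+1$ does not divide all of them, so $\bar p\ne0$.

By (1), $f(n)$ has $z$-degree $n(2n-1)$ for $n\ge1$, attained only by the term $k=n-1$. A nonzero element of $F\cdot\mathbf 1$ has degree $O(n)$. Therefore $u\notin F\cdot\mathbf 1$, and $d\ge2$.

By Lemma 2, applying $L$ to (8) gives another relation of this kind, with coefficients in $\Lambda$ that vanish beyond index $d$. By minimality of $d$, its coefficient vector is $\mu p$ for some $\mu\in F$. Since the $p_i$ have no common factor, $\mu\in\Lambda$. Explicitly,
$$(\sigma p_1,\sigma p_2)\,Z+(M^{-r}\sigma p_3,\,0)=\mu\,(p_1,p_2),\tag{9}$$
$$-z^{-r}M^{-2r}\,\sigma p_3=\mu\,p_3.\tag{10}$$

*Case $d=2$.* At $t=-1$, equation (9) says that $(\bar p_1,\bar p_2)\neq0$ is a left eigenvector of $\bar Z$ with eigenvalue $\bar\mu\in\mathbb C[M^{\pm1}]$. By (7), this contradicts (F1).

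*Case $d=3$.* By (10), $\sigma p_3=c\,p_3$ with $c=-z^rM^{2r}\mu\in\Lambda$. The same powers of $M$ occur in $\sigma p_3$ and in $p_3$. Comparing the highest and lowest ones shows that $c$ does not involve $M$. Comparing coefficients then gives $c=z^k$ for every power $M^k$ occurring in $p_3$, so only one power occurs. Thus $\bar p_3$ is zero or a monomial, and $\bar\mu=-M^{-2r}$.

At $t=-1$, equation (9) now reads
$$(\bar p_1,\bar p_2)\,(\bar Z+M^{-2r}I)=(-M^{-r}\bar p_3,\,0).\tag{11}$$
By (7), the matrix on the left has determinant $D$, and its adjugate has upper right entry $-\delta\tau$. Multiplying (11) on the right by the adjugate gives
$$D\,\bar p_2=M^{-r}\bar p_3\,\delta\tau.$$
Monomials are units, so (F2) forces $\bar p_3=0$. Since $D\ne0$, equation (11) then gives $\bar p_1=\bar p_2=0$. This contradicts $\bar p\ne0$. ∎

## 5. Proof of the theorem

Let $\alpha$ be the recurrence polynomial of $E^{(r,2)}$, and let $V$ be the $\Lambda$-span of $\mathbf 1,u,v,w$. By Lemmas 2 and 3, $V$ is free of rank four and stable under $L$.

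The five elements $w,Lw,\dots,L^4w$ of $V$ are linearly dependent, so $\deg_L\alpha\le4$. A nonzero $\Lambda$-multiple of $\alpha$ annihilates $w$, and $V$ is free, so $\alpha w=0$. The coefficients of $\alpha$ have no common factor, so $\bar\alpha\ne0$.

Now set $t=-1$ and extend scalars:
$$W=\bigl(V/(t+1)V\bigr)\otimes_{\mathbb C[M^{\pm1}]}\mathbb C(M).$$
This is a vector space with basis $\mathbf 1,u,v,w$. The operator $L$ acts linearly on $W$, multiplying coefficient rows on the right by $\bar H$. Its characteristic polynomial is $A$ by (7), and $\bar\alpha(L)w=0$.

We claim that $w$ is a cyclic vector. Let $W'\subseteq W$ be the smallest $L$-stable subspace containing $w$.

1. $W'$ contains $u=M^r(L+M^{-2r})w$.

2. $W'$ contains $\mathbf 1$. Indeed, $B(Y^2)=(Y^2-\tau Y+I)(Y^2+\tau Y+I)$, and
$$(0,1,0)(Y^2-\tau Y+I)=\delta(M^2+M^{-2})\,(1,0,0),\qquad (1,0,0)\,Y=(1,0,0).$$
So $B(L)u=(\tau+2)\,\delta\,(M^2+M^{-2})\,\mathbf 1$, a nonzero multiple of $\mathbf 1$.

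3. $W'$ contains $v$, because $Lu$ is a combination of $\mathbf 1,u,v$ in which $v$ has coefficient $\delta\tau\ne0$.

Thus $W'=W$. A polynomial that annihilates a cyclic vector is divisible by the characteristic polynomial, so $A$ divides $\bar\alpha$ in $\mathbb C(M)[L]$. Since $\bar\alpha\neq0$ and $\deg_L\bar\alpha\le4=\deg_LA$, the quotient is a nonzero function of $M$ alone. By (3), this is the AJ conjecture for $E^{(r,2)}$. ∎
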